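\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\lto}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exmp}[lem]{Example}

\newcommand{\pf}[1]{\medskip\noindent{\sc #1}\ }
\newcommand{\epf}{\mbox{}\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\huge\bf The topology of\\[2mm] causally simple spacetimes.}\\[3mm]
-----
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent\textbf{Abstract.}
We determine which interiors of compact manifolds of dimension at least four carry a causally simple, or a causally continuous, Lorentzian metric. The only obstruction lies in the fundamental group. We also prove that every exotic $\RR^4$ carries a causally simple metric, and we classify the topology changes which are compatible with causal continuity.

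\begin{center}-----\end{center}

\noindent\textbf{R\'esum\'e.}
On d\'etermine les vari\'et\'es compactes de dimension au moins quatre dont l'int\'erieur porte une m\'etrique lorentzienne causalement simple, ou causalement continue. La seule obstruction provient du groupe fondamental. On montre aussi que tout $\RR^4$ exotique porte une m\'etrique causalement simple, et on classifie les changements de topologie compatibles avec la continuit\'e causale.
\end{small}

\section{Definitions and Results}

The manifolds which underlie spacetimes are known at two levels of the causal hierarchy. A globally hyperbolic spacetime is a product $\RR\times S$, by the theorem of Geroch \cite{G2} and its smooth version due to Bernal and S\'anchez \cite{BeS}. At the level of stable causality there is no constraint besides noncompactness, since each noncompact connected manifold has a function without critical points \cite{H1}. Two classical conditions lie in between, causal simplicity and causal continuity. We are not aware of a general topological obstruction, nor of a general existence theorem, for either of them.

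This paper provides both, and they match for interiors of compact manifolds of dimension at least four. The answer is the same for the two conditions. All that remains of Geroch's splitting is that the fundamental group comes from infinity.

The question is a natural sequel to the work of Minguzzi \cite{Mi1} and of Bernard and Suhr \cite{BS}. They show that the smooth temporal functions of a stably causal spacetime determine the smallest closed and transitive relation containing the causal relation. Causally simple spacetimes are thus those whose causal relation itself is determined by temporal functions, and we ask on which manifolds this can happen.

\medskip

A {\it spacetime} is a connected manifold $M$ without boundary, of dimension $n\geq 2$, with a smooth time oriented Lorentzian metric. We write $x\ll y$, or $y\in I^+(x)$, or $x\in I^-(y)$, if a future directed timelike curve goes from $x$ to $y$. The causal relation $J^+\subset M\times M$ is defined in the same way with causal curves, and contains the diagonal. A {\it temporal function} is a smooth function whose differential is positive on nonzero future directed causal vectors. The spacetime is {\it stably causal} if it has a temporal function.

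\begin{defn}
A spacetime is causally simple if it has no closed causal curve and $J^+$ is closed in $M\times M$.

It is past reflecting if $I^+(y)\subset I^+(x)$ implies $I^-(x)\subset I^-(y)$, and future reflecting if the converse implication holds. It is causally continuous if it is stably causal, past reflecting and future reflecting.
\end{defn}

These definitions are equivalent to the usual ones, and we have, see \cite{HS,MS,Mi2},
$$
\text{globally hyperbolic}\Rightarrow\text{causally simple}\Rightarrow
\text{causally continuous}\Rightarrow\text{stably causal}.
$$
Here is the main result. Its proof is completed in Section \ref{sec-ex}.

\begin{thm}\label{thm1}
Let $M$ be the interior of a compact connected smooth manifold $W$ of dimension $n\geq 4$ with nonempty boundary. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ carries a causally simple metric.
\item[(ii)] $M$ carries a causally continuous metric.
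\item[(iii)] The group $\pi_1(W)$ is generated by the loops which are freely homotopic to loops of $\partial W$.
\end{itemize}
\end{thm}

Condition (iii) means that $M$ becomes simply connected when one point is added at each of its ends. Its necessity is a case of the following result, proved in Section \ref{sec-ob}, which holds in all dimensions and involves no finiteness, curvature or completeness hypothesis.

\begin{thm}\label{thm2}
Let $M$ be a stably causal and past reflecting spacetime, and let $K\subset M$ be compact. Then $\pi_1(M)$ is generated by the loops which are freely homotopic to loops of $M-K$.
\end{thm}

\begin{cor}
The complement of a point in a closed connected manifold $N$ of dimension $n\geq 2$ carries a causally simple metric if and only if $N$ is simply connected.
\end{cor}

\pf{Proof.}
The condition is necessary by Theorem \ref{thm2}, and sufficient for $n\geq 4$ by Theorem \ref{thm1}. For $n\leq 3$ it implies that $N$ is a sphere (by Perelman's theorem if $n=3$), and we take Minkowski space.
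\epf

\begin{exmp}
The complement of a point in $\mathbb{CP}^2$ carries a causally simple metric. It has no spin structure. It is not even diffeomorphic to an open subset of a globally hyperbolic spacetime, because it contains a sphere of odd self-intersection, whereas each compact subset of $\RR\times S$ can be translated off itself.
\end{exmp}

Causally simple spacetimes with no open {\it conformal} embedding in a globally hyperbolic one were found by Hedicke and Suhr \cite{HeS}.

Our construction also applies to manifolds whose end has no smooth collar. Recall that a manifold with one end is {\it simply connected at infinity} if, for each compact set $K$, the loops lying outside of some larger compact set are contractible outside of $K$.

\begin{thm}\label{thm3}
Let $M$ be a simply connected manifold of dimension $n\geq 4$ which has one end and is simply connected at infinity. Then $M$ carries a causally simple metric. This holds in particular for each smooth manifold homeomorphic to $\RR^4$.
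\end{thm}

By contrast, Chernov and Nemirovski \cite{CN} proved that no exotic $\RR^4$ carries a globally hyperbolic metric. The metrics of Theorems \ref{thm1} and \ref{thm3} can be taken timelike and null geodesically complete, since this is achieved in any strongly causal spacetime by a conformal change, see \cite[Chapter 6]{BEE}.

\medskip

We turn to topology change. Let $W$ be a compact connected manifold whose boundary is the disjoint union of two nonempty closed manifolds $S_0$ and $S_1$.

\begin{defn}
A topology change on $W$ consists of a finite set $Z\subset \inte W$ and a time oriented Lorentzian metric on $W-Z$ for which the boundary is spacelike, the future pointing inward along $S_0$ and outward along $S_1$. It is called causally simple, or causally continuous, if the spacetime $\inte W-Z$ has this property.
\end{defn}

If $Z$ is empty and there is no closed timelike curve, then $W$ is a product, see \cite{G1,Bo}. Sorkin and his collaborators proposed to allow singular points, and to use causal continuity as a selection rule \cite{DS,BDGSS}. We can say exactly which cobordisms this rule selects.

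\begin{thm}\label{thm4}
If $n=\dim W\geq 4$, the following are equivalent:
\begin{itemize}
\item[(i)] There is a causally simple topology change on $W$ with a single singular point.
\item[(ii)] There is a causally continuous topology change on $W$.
\item[(iii)] $S_0$ and $S_1$ are connected, and both maps $\pi_1(S_i)\lto\pi_1(W)$ are onto.
\end{itemize}
\end{thm}

Earlier work concerns Morse spacetimes, whose metric is given by an explicit formula in terms of a Riemannian metric and a Morse function. Borde and Sorkin conjectured that these are causally continuous precisely in the absence of critical points of index $1$ and $n-1$. Such points do cause a discontinuity \cite{BDGSS,DGS}. The converse holds under restrictions on the metric \cite{DGS,GH}, but not in general \cite{DJ}. In Theorem \ref{thm4}, nothing is assumed on the metric near $Z$, and this changes the answer.

\begin{exmp}
Casson observed that some compact contractible $4$-manifolds have no handle decomposition without $1$-handles, see \cite[Problem 4.18]{K}. Remove an open ball from such a manifold. All Morse spacetimes on the resulting cobordism are causally discontinuous. Nevertheless, it carries a causally simple topology change.
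\end{exmp}

Two questions are left open. We do not know whether condition (iii) of Theorem \ref{thm1} is sufficient in dimension three, and we have no characterization for manifolds with arbitrary ends.

\section{Proof of Theorem \ref{thm2}}\label{sec-ob}

We study the sublevels of the smallest causal function lying above a given obstacle $\varphi$, namely
$$
m(x):=\sup\{\varphi(w): w\ll x\}.
$$
Reflectivity makes this function continuous, as it does for the volume functions in \cite{HS}.

\begin{prop}\label{prop-conn}
Let $M$ be a past reflecting spacetime with a temporal function $\tau>0$. Let $\varphi$ be a continuous function such that $0\leq\varphi\leq\tau$ and such that $\{\varphi\geq a\}\cap\{\tau\leq b\}$ is compact for all $a,b>0$. Let $K$ be a closed set contained in the interior of $\{\varphi=\tau\}$. Let $p:\tilde M\lto M$ be a connected covering in which all lifts of loops of $M-K$ are closed.

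Then $p^{-1}(\{m<t\})$ is open, nonempty and connected for each $t>0$.
\end{prop}

Observe that $\varphi\leq m\leq\tau$.

\pf{Proof of Theorem \ref{thm2} from Proposition \ref{prop-conn}:}
Take a temporal function $\tau$ with values in $]1,2[$ and set $\varphi=\chi\tau$, where $\chi:M\lto[0,1]$ is compactly supported and equal to $1$ near $K$. The loops which are freely homotopic to loops of $M-K$ generate a normal subgroup of $\pi_1(M)$. Let $p$ be the associated covering. The set $P=\{m<1\}$ is disjoint from $K$. Two points of a fiber over $P$ are joined by a path in $p^{-1}(P)$. This path lifts a loop of $M-K$, so the two points coincide. Hence $p$ has only one sheet.
\epf

\pf{Proof of (ii)$\Rightarrow$(iii) in Theorem \ref{thm4} from Proposition \ref{prop-conn}:}
Let $\tau_0$ be a temporal function on $M=\inte W-Z$ with values in $]1,2[$. Choose disjoint collars of $S_0$ and $S_1$, away from $Z$, with coordinates $u_0,u_1\in[0,1]$ vanishing on the boundary and such that $u_0$ and $-u_1$ are temporal. Let $\chi$ be a smooth nondecreasing function with $\chi(u)=u$ near $0$ and $\chi=1$ near $1$. Let $\psi$ be a smooth nonincreasing function which tends to $+\infty$ at $0$ and vanishes near $1$. Extending $\chi(u_0)$ by $1$ and $\psi(u_1)$ by $0$, we get a positive temporal function
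$$
\tau=\chi(u_0)\tau_0+\psi(u_1)
$$
on $M$, which tends to $0$ at $S_0$ and to $+\infty$ at $S_1$. Let $K$ be the complement in $M$ of small disjoint open balls around the points of $Z$. Set $\varphi=\beta\tau$, where $\beta:W\lto[0,1]$ equals $0$ near $Z$ and $1$ near $K$. The punctured balls are simply connected, so Proposition \ref{prop-conn} applies to the universal covering.

It follows that $P=\{m<t\}$ is connected and that $\pi_1(P)$ maps onto $\pi_1(M)=\pi_1(W)$. For $t<1$, the set $P$ is contained in the disjoint union of the balls and of the collar of $S_0$, and it meets each component of this collar. Hence $S_0$ is connected, $P$ lies in its collar, and $\pi_1(S_0)$ maps onto $\pi_1(W)$. We reverse the time orientation to treat $S_1$.
\epf

\pf{Proof of Proposition \ref{prop-conn}:}
Reflectivity will be used in the following form:
\begin{equation}\label{eq-ref}
\text{if } w_j\ll z_j,\quad w_j\to w,\quad z_j\to z,\quad\text{then } I^-(w)\subset I^-(z).
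\end{equation}
Indeed, let $u\ll u'\ll w$. Then $u'\ll z_j$ for large $j$, hence $I^+(z)\subset I^+(u')$, hence $u\in I^-(u')\subset I^-(z)$.

\begin{lem}\label{lem-m}
The function $m$ is continuous and nondecreasing along timelike curves, and its infimum on each set $I^-(x)$ is zero. If $m(x)\geq t>s>0$, there exists $w\ll x$ such that $\varphi(w)>s$ and $m(w)<t$.
\end{lem}

\pf{Proof of Lemma \ref{lem-m}:}
Monotonicity is clear, and $m$ is lower semicontinuous because the relation $\ll$ is open. Suppose that $z_j\to z$, $w_j\ll z_j$ and $\varphi(w_j)\to c>0$. Since $\tau(w_j)\leq\tau(z_j)$, a subsequence of $w_j$ converges to a point $w$, and $\varphi(w)=c$. By \eqref{eq-ref} we have $m(z)\geq m(w)\geq c$. So $m$ is continuous.

Given $x$ and $s>0$, consider the compact set $\overline{I^-(x)}\cap\{\varphi\geq s\}$. If it is empty, then $m\leq s$ on $I^-(x)$. Otherwise, let $y$ minimize $\tau$ on it, and take $z\ll y$. Then $z\ll x$, and $I^-(z)$ is disjoint from $\{\varphi\geq s\}$. In both cases there exists $z\ll x$ with $m(z)\leq s$. If $m(x)\geq t>s$, a timelike curve from $z$ to $x$ contains a point $z'$ with $s<m(z')<t$, and we choose $w\ll z'$ with $\varphi(w)>s$.
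\epf

Given $t>\delta>0$, we call a timelike curve {\it admissible} if it goes from a point of $\{\varphi>t-\delta\}$ to a point of $\{m<t+\delta\}$.

\begin{lem}\label{lem-adm}
Given $0<a<b$, there exists $\delta\in\,]0,a/2[$ such that, for each $t\in[a,b]$, two admissible curves with the same endpoints form a loop whose lifts to $\tilde M$ are closed.
\end{lem}

\pf{Proof of Lemma \ref{lem-adm}:}
The set $K_1=K\cap\{a/2\leq\tau\leq 2b\}$ is compact. Fix a complete Riemannian metric, and $r>0$ such that the balls $B(u,2r)$, $u\in K_1$, are contractible and contained in $\{\varphi=\tau\}$. On their union, we have $d\tau\cdot v\geq c|v|$ for future directed causal vectors, with a constant $c>0$. We take $\delta<\min(a/2,cr/2)$.

If a point $y$ of an admissible curve satisfies $\varphi(y)=\tau(y)$, then
$$
t-\delta<\tau(y)=\varphi(y)\leq m(y)<t+\delta.
$$
Since $2\delta<cr$, an admissible curve which contains a point $y\in B(u,r)$, with $u\in K_1$, is entirely contained in $B(y,r)$.

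Consider now two admissible curves with the same endpoints. If both avoid $K$, we use the hypothesis on $p$. If one of them contains a point $u\in K$, then $u\in K_1$ and this curve lies in $B(u,r)$. The other one starts in $B(u,r)$, so it lies in $B(u,2r)$. The loop is then contractible.
\epf

Let $t$ and $\delta$ be as in Lemma \ref{lem-adm}, and let $\xi$ be a locally constant function on $p^{-1}(\{m<t\})$. We will extend $\xi$ to a locally constant function on $p^{-1}(\{m<t+\delta\})$. As $\delta$ is uniform for $t$ in compact subsets of $]0,\infty[$, we can then extend $\xi$ step by step to the connected manifold $\tilde M$. So $\xi$ is constant, which proves the Proposition.

We lift the metric to $\tilde M$. Fix $\tilde x\in\tilde M$ whose projection $x$ satisfies $t-\delta<m(x)<t+\delta$, and set
$$
\Omega=\{w\ll x:\ \varphi(w)>t-\delta,\ m(w)<t\}.
$$
This set is not empty, by the definition of $m$ if $m(x)<t$, and by Lemma \ref{lem-m} otherwise. By Lemma \ref{lem-adm}, each $w\in\Omega$ has exactly one lift $\tilde w\ll\tilde x$. We set $v(w)=\xi(\tilde w)$. A timelike curve which ends in $\{m<t\}$ is contained in this set. By lifting such curves, we obtain:
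\begin{itemize}
\item[(A)] If $w,w'\in\Omega$ and $w'\ll w$, then $v(w')=v(w)$.
\item[(B)] If $z\ll x$ and $m(z)<t$, then $v$ is constant on $\Omega\cap I^-(z)$.
\end{itemize}

We claim that $v$ is constant. If not, write $\Omega=\Omega_1\cup\Omega_2$, where $\Omega_1$ is a nonempty level set of $v$ and $\Omega_2\neq\emptyset$ is its complement. For $z\ll x$ and $i=1,2$, define
$$
m_i(z)=\sup\big(\{t-\delta\}\cup\varphi(\Omega_i\cap I^-(z))\big)\in[t-\delta,t].
$$
These functions are nondecreasing along timelike curves and lower semicontinuous. They are also upper semicontinuous. Indeed, suppose that $z_j\to z$, $w_j\in\Omega_i\cap I^-(z_j)$, and $\varphi(w_j)\to c>t-\delta$. As above, we may assume that $w_j\to w$. Let $u\ll w$ be close to $w$. Then $u\ll z$ by \eqref{eq-ref}. Moreover $u\ll w_j$ for large $j$, so $u\in\Omega$, and $u\in\Omega_i$ by (A). Letting $u$ tend to $w$, we get $m_i(z)\geq c$.

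At a point $z_0\ll x$ close to $x$, both $m_1$ and $m_2$ exceed $t-\delta$. Choose $w\in\Omega_1\cap I^-(z_0)$, and then $w'$ with $w\ll w'\ll z_0$ and $m(w')<t$. Along a timelike curve from $w'$ to $z_0$, we have $m_1>t-\delta$, while $m_2$ starts below $t$ and ends above $t-\delta$. So this curve contains a point $z_1$ with
$$
m_1(z_1)>t-\delta,\qquad t-\delta<m_2(z_1)<t.
$$
We repeat the argument from $z_1$, exchanging the two indices. Since $m_2$ does not increase towards the past, we obtain a point $z_2\ll x$ at which both $m_1$ and $m_2$ belong to $]t-\delta,t[$. Then $m(z_2)<t$, for otherwise Lemma \ref{lem-m} would give $\max(m_1,m_2)(z_2)=t$. But $I^-(z_2)$ meets both $\Omega_1$ and $\Omega_2$, which contradicts (B). The claim is proved.

We assign to $\tilde x$ the constant value of $v$. This defines a locally constant function of $\tilde x$, because the condition $\tilde w\ll\tilde x$ is open. It coincides with $\xi$ where $m(x)<t$, so it is the desired extension.
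\epf

\section{Proof of Theorems \ref{th m1-dummy}\ref{thm1}, \ref{thm3} and \ref{thm4}}\label{sec-ex}
\makeatletter\global\@namedef{r@th m1-dummy}{{}{}}\makeatother

It remains to construct causally simple metrics. The guiding fact is that shortest paths avoid the tip of a sharp cone, which is also behind the static examples of \cite{HeS}. The following statement says that this effect can be produced under purely topological hypotheses.

\begin{prop}\label{prop-met}
Let $N$ be a locally compact metrizable space, and let $\tau$ be a proper continuous map from $N$ to an open interval. Let $X\subset N$ be a closed set such that $N-X$ is a connected manifold on which $\tau$ is smooth without critical points. Assume that:
\begin{itemize}
\item[(a)] Each $x\in X$ belongs to the closure of $\{\tau=\tau(x)\}-X$.
\item[(b)] For each compact set $K\subset N-X$, each $x\in X$ has an open neighborhood $P$ disjoint from $K$ such that $\tau(P-X)$ is an interval and all level sets of $\tau$ in $P-X$ are connected.
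\end{itemize}
Then $N-X$ carries a causally simple metric for which $\tau$ is temporal.
\end{prop}

The neighborhood $P$ has to be close to $X$, but it need not be small. This will allow us to keep the critical points of index $1$ and $n-1$, provided that we remove a whole circle through each of them. We postpone the proof to the end of the paper. Until then, $n\geq 4$.

Let $\tau$ be a Morse function with distinct critical values, and let $q$ be a critical point of index $1$ or $n-1$. A {\it bridge} at $q$ is an embedded circle which is contained in the level of $q$ and which, in a Morse chart, coincides with a line through $q$. A {\it core} of $\tau$ is a closed set formed by all the critical points and by one bridge at each critical point of index $1$ or $n-1$. Its components are points and circles.

We also need a model for the creation of an end. Let $S$ and $Y$ be closed connected manifolds of dimension $n-1$, let $y\in\RR^{n-1}$ be a chart of $S$, and let $B\subset Y$ be an open ball. We remove the cone $\{|y|\leq t\}$ from $S\times[-1,1]$, and insert $(Y-B)\times\,]0,1]$ in its place, using the coordinates $(y/t,t)$ along the seam. The function $t$ on the resulting manifold has no critical point. Its levels are $S$ for $t<0$, $S$ minus a point for $t=0$, and $S\#Y$ for $t>0$. We call this model a {\it conical end}, and the missing point $(0,0)$ its {\it vertex}.

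This manifold is the boundary connected sum of $S\times[-1,1]$ and $Y\times\,]0,1]$ along their upper boundaries. Indeed, both are obtained by gluing the side $\partial B\times\,]0,1]$ of $(Y-B)\times\,]0,1]$ to a punctured disc in the upper boundary of a copy of $S\times[-1,1]$, the puncture being deleted. Either gluing orientation can be realized by the choice of the chart.

\begin{prop}\label{prop-surf}
Let $\tau$ be a Morse function with distinct critical values on a connected manifold $M$ of dimension $n\geq 4$. Let $N$ be obtained from $M$ by deleting the critical points of index $0$ and $n$ and adding the vertices of finitely many conical ends, in which $\tau-t$ is constant. Assume that $\tau$ is a proper map from $N$ to an open interval.

If $X\subset M$ is a properly embedded surface with boundary and corners which contains a core of $\tau$, then $M-X$ carries a causally simple metric. After an arbitrarily small displacement of $X$, we can require $\tau$ to be temporal.
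\end{prop}

\pf{Proof of Proposition \ref{prop-surf} from Proposition \ref{prop-met}:}
We move $X$ by a generic diffeomorphism which fixes the core and is close to the identity in the Whitney topology. Then $\tau$ is not constant on any nonempty open subset of $X$. The intersection of $X$ with a level is nowhere dense in $X$, so it has dimension at most $1$. Since $n-1\geq3$, it is nowhere dense in the regular part of the level, and does not disconnect any connected open subset of it, see \cite[Theorems IV.3 and IV.4]{HW}.

We apply Proposition \ref{prop-met} to the union of $X\cap N$ and the vertices. Property (a) holds because each point of $N$ is a limit of regular points of its level. For (b), it is enough to find a neighborhood $P$ in which the regular part of each level is connected. At a regular point we take a small flow box. At a critical point of index between $2$ and $n-2$ we take a small ball in a Morse chart. At a vertex we take $\{|y|<r,\ |t|<r/2\}$, with the cone replaced as above.

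Let finally $q$ have index $1$ or $n-1$, and let $D$ be a small ball around $q$ in a Morse chart. The regular part of a level in $D$ has at most two components. Let $E$ be a thin connected neighborhood, in the critical level, of the arc of the bridge lying outside of a smaller ball. We transport $E$ to the levels with $|\tau-\tau(q)|<\delta$ by a flow transverse to them. For $\delta$ small, each of these copies of $E$ meets all components of the corresponding level in $D$. We let $P$ be the union of these copies and of $D\cap\{|\tau-\tau(q)|<\delta\}$. It is arbitrarily close to the bridge, which is contained in $X$, so it can be taken disjoint from $K$.
\epf

We now have to choose $\tau$ and $X$ so that $M-X$ is the manifold we want. We use three standard facts. The first follows from general position and the isotopy extension theorem, see \cite{H2}.

\begin{lem}\label{lem-iso}
In a manifold without boundary of dimension at least four, two homotopic embeddings of a finite union of points and circles differ by a compactly supported diffeomorphism.
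\end{lem}

\begin{lem}\label{lem-strip}
Let $C$ be a compact subset of a manifold $Y$, and $C'$ a compact neighborhood of $C$. There is a diffeomorphism from $Y\times\RR$ onto $(Y\times\RR)-(C\times[0,\infty[)$ which is the identity outside of $C'\times[-1,\infty[$.
\end{lem}

\pf{Proof.}
Let $\beta:Y\times\RR\lto[0,1]$ be a smooth function which vanishes exactly on $C\times[0,\infty[$ and equals $1$ outside of $C'\times[-1,\infty[$. Send $(y,s)$ to the image of $(y,-1)$ by the flow of $\beta\partial_s$ at time $s+1$.
\epf

\begin{lem}\label{lem-morse}
Let $V$ be a compact connected cobordism of dimension $n\geq4$ between nonempty connected manifolds $S$ and $S'$. It has a Morse function with distinct critical values, without index $0$ or $n$, which admits a core. If $V$ lies in a manifold $W$, and if $\pi_1(S)$ and $\pi_1(S')$ map onto $\pi_1(W)$, the bridges can be chosen contractible in $W$.
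\end{lem}

\pf{Proof.}
We cancel the critical points of index $0$ and $n$ and order the others by index, see \cite[Theorems 4.8 and 8.1]{Mil}. Let $q$ have index $1$. The regular part of its level is obtained from $S$ by surgeries on $0$-spheres and by deleting two points. So it is connected, and it contains an isotopic copy of $S$ minus finitely many balls. Take a segment through $q$ in the critical cone, and join its ends by a path in this regular part. Under the last hypothesis, we can modify the path by a loop so that the resulting circle is contractible in $W$. We make it embedded by general position, since $n-1\geq 3$. The index $n-1$ is treated by reversing $V$.
\epf

\pf{Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm4}:}
Lemma \ref{lem-morse} gives a Morse function $\tau:W\lto[0,1]$ and a core whose bridges are contractible. By Lemma \ref{lem-iso}, this core lies in a closed $2$-disc $X$ embedded in $\inte W$. Attach open collars to $W$, extend $\tau$ to a proper function onto $\RR$ without new critical points, and apply Proposition \ref{prop-surf}. Since $\tau$ is temporal, the boundary of $W$ is spacelike, and a causal curve between two points of $\{0<\tau<1\}$ stays in this set. So $\inte W-X$ is causally simple. Finally, $W-X$ is diffeomorphic to $W$ minus an interior point, by a diffeomorphism which is the identity near the boundary.
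\epf

\pf{Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm1}:}
Choose finitely many generators of $\pi_1(W)$, each freely homotopic to a loop of $\partial W$. Represent them by an embedded wedge of circles in $M$, and let $H_-$ be a regular neighborhood of this wedge. It carries a Morse function which is constant on $\partial H_-$, with one minimum, and with one critical point of index $1$ for each circle, all at distinct levels. Each of the latter has a bridge freely homotopic to the corresponding circle. Let $H_+$ be a second such handlebody, disjoint from $H_-$, with a function of the opposite type.

Join $\partial H_-$ to the components $Y_1,\dots,Y_k$ of $\partial W$ by disjoint arcs avoiding $H_+$. Add to $H_-$, one after the other, neighborhoods of these arcs and collars $Y_i\times\,]0,1]$. We extend the function over each added piece as a conical end. The last level is $S=\partial H_-\#Y_1\#\cdots\#Y_k$. The rest of $M$, up to $H_+$, is a compact connected cobordism from $S$ to $\partial H_+$. Both of these manifolds are connected, and their fundamental groups map onto $\pi_1(W)$, so Lemma \ref{lem-morse} applies.

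Putting the pieces together, we obtain a function $\tau$ on $M$ as in Proposition \ref{prop-surf}. It has a compact core $L$, each circle of which is contractible or freely homotopic to a loop of $\partial W$. Since $\dim\partial W\geq3$, these loops of $\partial W$ can be taken embedded and disjoint. Let $C\subset\partial W$ be their union with one further disjoint arc. In an open collar $\partial W\times\RR\subset M$, whose second coordinate tends to $+\infty$ at $\partial W$, consider the surface $X_0=C\times[0,\infty[$.

The inclusion of $L$ is homotopic to an embedding into $X_0$: the points and the contractible circles are sent to the strip over the arc. By Lemma \ref{lem-iso}, there is a diffeomorphism $\Phi$ of $M$ such that $L\subset X:=\Phi^{-1}(X_0)$. The manifold $M-X$ carries a causally simple metric by Proposition \ref{prop-surf}, and it is diffeomorphic to $M$ by Lemma \ref{lem-strip}.
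\epf

\pf{Proof of Theorem \ref{thm3}:}
Since $M$ has one end, it is exhausted by compact connected submanifolds $M_k\subset\inte M_{k+1}$ with connected boundaries, $M_0$ being a ball. The cobordisms $V_k=M_k-\inte M_{k-1}$, $k\geq 1$, are connected, and their fundamental groups are finitely generated. By the hypotheses, we can pass to a subsequence such that all loops of $V_k$ are contractible in
$$
U_k=\inte M_{k+1}-M_{k-2},\qquad\text{where } M_{-1}=\emptyset.
$$
Applying Lemma \ref{lem-morse} to each $V_k$, we get a proper Morse function $\tau:M\lto[0,\infty[$ whose only local extremum is a minimum in $M_0$. It has a core $L=\bigcup L_k$, where $L_k$ is the part lying in $V_k$ and the minimum is included in $L_1$.

For each component of $L_k$, choose a properly embedded ray which starts in $\inte V_k$ and avoids $M_{k-1}$. These rays form a locally finite family, and by general position they are disjoint from each other and from $L$. Give them a locally finite family of disjoint tubular neighborhoods $\RR^{n-1}\times\RR$ avoiding $L$, in which the sets $C'\times[-1,\infty[$, for $C'$ compact, are closed in $M$. Let $X_0$ be the union of the strips $C\times[0,\infty[$ of these tubes, where $C$ is a segment through the origin. By Lemma \ref{lem-strip}, $M-X_0$ is diffeomorphic to $M$.

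We now move each component of $L_k$ to a point or a small circle of $V_k$ in its own strip. Removing a closed union of circles and points from $U_k$ changes neither its connectedness nor its fundamental group. So Lemma \ref{lem-iso} performs this move by a diffeomorphism with compact support in $U_k$, which fixes all the other $L_j$ in their current positions. Since $U_k$ and $U_j$ are disjoint for $|k-j|\geq 3$, we can treat simultaneously all $k$ in one class modulo $3$. After three steps, we have a diffeomorphism $\Phi$ of $M$ with $\Phi(L)\subset X_0$. We conclude by Proposition \ref{prop-surf} applied to $X=\Phi^{-1}(X_0)$.
\epf

\pf{Proof of Proposition \ref{prop-met}:}
We set $M=N-X$, and fix on $M$ a vector field $T$ with $d\tau\cdot T=1$ and a Riemannian metric $h$ with $h(T,T)=1$. By a {\it path} we mean a piecewise smooth curve $\gamma$ in $M$ such that $\tau(\gamma(t))=t$. Its speed is measured with $h$.

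The metric will alternate between two kinds of regions as one approaches $X$. In the first kind, light is very fast. Those of the second kind are walls, which take a definite time to cross. A causal curve which crosses a wall and comes back can then be replaced by a curve in the preceding fast region. The next two lemmas provide the fast regions. It is essential that these do not depend on the crossing time $\ell$.

\begin{lem}\label{lem-box}
Let $Q\subset M$ be an open set such that $\tau(Q)$ is an interval and the levels of $\tau$ in $Q$ are connected. Let $C\subset Q$ be compact. There exists a compact set $C'\subset Q$ such that, for each $\ell>0$, the pairs $x,y\in C$ with $\tau(y)-\tau(x)\geq\ell$ are joined by paths in $C'$ of uniformly bounded speed.
\end{lem}

\pf{Proof of Lemma \ref{lem-box}:}
After adding finitely many orbit segments of $T$ to $C$, we may assume that $\tau(C)$ is an interval. For $t\in\tau(C)$, cover $C\cap\{\tau=t\}$ by a connected finite union $E_t$ of small balls of the level of $\tau$ in $Q$. For $\delta_t$ small, the flow of $T$ defines a box $E_t\times\,]t-\delta_t,t+\delta_t[$ which is relatively compact in $Q$ and contains $C\cap\{|\tau-t|<\delta_t\}$. Finitely many of these intervals cover $\tau(C)$. Let $C'$ be the closure of the union of the corresponding boxes.

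There exists $\delta>0$ such that two points of $C$ whose times differ by $s\in\,]0,\delta]$ lie in a common box. Since $E_t$ has finite intrinsic diameter, they are joined in this box by a path of speed at most $c/s$, with a uniform constant $c$. For a general pair, we insert intermediate points of $C$, with time differences between $\min(\ell,\delta)/2$ and $\delta$.
\epf

\begin{lem}\label{lem-short}
Let $K\subset M$ be compact, and let $J$ be the smallest interval containing $\tau(K)$. There exist compact sets $A\supset K$ and $H\subset M-K$ in $M$, and a number $\kappa(\ell)$ for each $\ell>0$, with the following property.

Let $\gamma$ be a path defined on an interval $[\alpha,\beta]\subset J$ of length at least $\ell$, which meets $A$ exactly at its two endpoints. Then these endpoints are joined by a path in $H$ of speed at most $\kappa(\ell)$.
\end{lem}

\pf{Proof of Lemma \ref{lem-short}:}
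The set $N_J=\tau^{-1}(J)\subset N$ is compact. By (b), we can cover $X\cap N_J$ by open sets $O_1,\dots,O_q$ whose closures $F_i$ are compact and contained in sets $P_i$ as in (b). We set $A=N_J-\bigcup O_i$.

Let $x\in F_i\cap F_j$. By (a), the level of $x$ meets $P_i\cap P_j\cap M$, where $\tau$ is an open map. By compactness, there is a compact subset of $P_i\cap P_j\cap M$ whose image by $\tau$ is a neighborhood of $\tau(F_i\cap F_j)$. We can therefore choose $\eta>0$ and compact sets $C_i\subset P_i\cap M$ such that $F_i\cap A\subset C_i$ and
\begin{equation}\label{eq-eta}
\tau(C_i\cap C_j)\supset\tau(F_i\cap F_j)+[-\eta,\eta]\qquad\text{for all } i,j.
\end{equation}
Let $H$ be the union of the sets $C'_i\subset P_i\cap M$ given by Lemma \ref{lem-box}. We also fix $\theta\in\,]0,1]$ such that $\theta|J|\leq\eta$.

A path $\gamma$ as in the statement lies in $\bigcup F_i$. Choose $i_1$ with $\gamma(\alpha)\in F_{i_1}$, and let $t_1$ be the last time at which $\gamma$ is in $F_{i_1}$. If $t_1<\beta$, then $\gamma(t_1)$ belongs to a set $F_{i_2}$ not used before, and we continue in the same way. We obtain times $\alpha=t_0\leq t_1\leq\dots\leq t_k=\beta$, with $k\leq q$, such that $\gamma(t_{j-1})$ and $\gamma(t_j)$ belong to $F_{i_j}$. We spread these times by setting
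$$
t'_j=(1-\theta)t_j+\theta\big(\alpha+j(\beta-\alpha)/k\big).
$$
Then $t_0'=\alpha$, $t'_k=\beta$, $|t'_j-t_j|\leq\eta$, and $t'_j-t'_{j-1}\geq\theta\ell/q$. Let $x_0=\gamma(\alpha)\in C_{i_1}$ and $x_k=\gamma(\beta)\in C_{i_k}$. For $0<j<k$, we use \eqref{eq-eta} to choose $x_j\in C_{i_j}\cap C_{i_{j+1}}$ with $\tau(x_j)=t'_j$. Lemma \ref{lem-box} joins $x_{j-1}$ to $x_j$ in $C'_{i_j}$, with a bound on the speed which is independent of $\gamma$.
\epf

We construct by induction an exhaustion of $M$ by compact sets $K_k$. Given $K_k$, let $A_k$, $H_k$ and $\kappa_k$ be provided by Lemma \ref{lem-short}. Choose a smooth compactly supported function $\chi_k:M\lto[0,1]$ equal to $1$ near $A_k\cup H_k$, and take $K_{k+1}$ containing $\supp\chi_k$ in its interior. The sets $H_k$ and $\supp d\chi_k$ lie in $K_{k+1}-K_k$. They form a locally finite family of pairwise disjoint compact sets.

Choose $\ell_k>0$ such that $\ell_k|d\chi_k\cdot T|\leq 1/2$. Then choose a smooth function $\epsilon:M\lto\,]0,1/2]$ such that $\epsilon\,\kappa_k(\ell_k)^2<1$ on $H_k$ for each $k$. We define
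$$
g=-d\tau^2+\sum_k\ell_k^2\,d\chi_k^2+\epsilon h.
$$
This form is positive definite on $\ker d\tau$, and $g(T,T)\leq-1/4$. So $g$ is a Lorentzian metric, time oriented by $T$, and $\tau$ is temporal. In particular, there is no closed causal curve. Moreover, the paths in $H_k$ of speed at most $\kappa_k(\ell_k)$ are timelike, and each causal path satisfies $\ell_k|(\chi_k\circ\gamma)'|\leq 1$.

Let $\gamma$ be a causal path with endpoints in $K_k$. Consider a maximal open interval on which it lies outside of $A_k$. If $\gamma$ leaves $K_{k+1}$ during this interval, then $\chi_k\circ\gamma$ goes from $1$ to $0$, so the interval has length at least $\ell_k$. There are finitely many such intervals. On each of them, Lemma \ref{lem-short} allows us to replace $\gamma$ by a timelike path in $H_k$. Hence two causally related points of $K_k$ are always joined by a causal path contained in $K_{k+1}$.

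Let finally $(x_j,y_j)\in J^+$ converge to $(x,y)$. All these points belong to some $K_k$, so $x_j$ is joined to $y_j$ by a causal path in $K_{k+1}$. These paths are uniformly Lipschitz, because $\epsilon$ has a positive lower bound on this compact set. A subsequence converges uniformly, and the limit is causal by the limit curve lemma, see \cite[Chapter 3]{BEE}. Thus $(x,y)\in J^+$, and $g$ is causally simple.
\epf

\end{document}
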